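\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\Oh^{\star}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\PCC}{\textsc{Partial Cycle Cover}\xspace}
\newcommand{\child}{\mathsf{children}}
\newcommand{\subtree}{\mathsf{subtree}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\cc}{\mathtt{cc}}
\newcommand{\outdeg}{\mathrm{out}}
\newcommand{\indeg}{\mathrm{in}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\defproblem}[3]{\par\smallskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\smallskip}

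\title{Hamiltonian Cycle Parameterized by Treedepth:\\ A Short Proof by Counting Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Nederlof, Pilipczuk, Swennenhuis, and W\k{e}grzycki proved that \PCC can be solved in randomized time $5^d\cdot n^{\Oh(1)}$ and polynomial space when the graph comes with an elimination forest of depth $d$. The same bounds follow for \textsc{Hamiltonian Cycle}, \textsc{Hamiltonian Path}, \textsc{Long Cycle}, \textsc{Long Path}, and \textsc{Min Cycle Cover}. Their proof combines Cut\&Count, matchings in an auxiliary graph, and a recursion on partial solutions. Kratsch (ESA'26) lowered the base to $4$ by counting pairs of matchings.

We give a short proof of the theorem, with base $4$. A family of $c$ disjoint cycles can be oriented in $2^c$ ways, and the oriented families are counted by one explicit sum of products with two bits per vertex. The distributive law evaluates this sum along the elimination forest. The proof uses no cuts, matchings, or partial solutions, and the only result it quotes is the Isolation Lemma.

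\section{Introduction}

Many NP-hard problems become tractable when the input graph can be decomposed along small separators. On graphs of treewidth $t$, dynamic programming often achieves running time $2^{\Oh(t)}\cdot n^{\Oh(1)}$. Thanks to the Cut\&Count technique of Cygan et al.~\cite{cutcount}, this holds even for problems that ask for a connected solution, such as \textsc{Hamiltonian Cycle}. These algorithms store tables of size exponential in $t$, and one would like to know for which parameters the tables can be avoided.

\paragraph{Treedepth.}
One such parameter is treedepth.

\begin{definition}
A rooted forest $T$ on the vertex set of a graph $G$ is an \emph{elimination forest} of $G$ if each edge of $G$ joins a vertex to one of its ancestors in $T$. The \emph{depth} of $T$ is the largest number of vertices on a root-to-leaf path, and the \emph{treedepth} of $G$ is the least depth of such a forest.
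\end{definition}

Given an elimination forest of depth $d$, one can often replace dynamic programming by a recursion that takes time $2^{\Oh(d)}\cdot n^{\Oh(1)}$ and polynomial space. F\"urer and Yu~\cite{fy} did so for counting perfect matchings, and Pilipczuk and Wrochna~\cite{pw} obtained still smaller space bounds for problems such as \textsc{Dominating Set}.

\paragraph{Treedepth and connectivity.}
Hegerfeld and Kratsch~\cite{hk} carried Cut\&Count over to this setting for problems such as \textsc{Steiner Tree}, and asked about path and cycle problems. Nederlof, Pilipczuk, Swennenhuis, and W\k{e}grzycki~\cite{npsw} answered with a randomized $5^d\cdot n^{\Oh(1)}$-time, polynomial-space algorithm for \PCC. This problem asks whether some $\ell$ vertices of a graph can be partitioned into at most $k$ cycles. Bergougnoux, Chekan, and Stamoulis~\cite{bcs} generalized the method to a logical meta-theorem. Kratsch~\cite{kratsch} improved the running time for \PCC to $4^d\cdot n^{\Oh(1)}$.

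\paragraph{Our contribution.}
We give a simpler proof of the results of~\cite{npsw}, in the stronger form due to Kratsch. The two statements below are therefore known, and our contribution is the proof. All problems are defined in Appendix~\ref{sec:problems}.

\begin{theorem}\label{thm:five}
Given an $n$-vertex graph and an elimination forest of it of depth $d$, each of \textsc{Hamiltonian Cycle}, \textsc{Hamiltonian Path}, \textsc{Long Cycle}, \textsc{Long Path}, and \textsc{Min Cycle Cover} can be solved by a randomized algorithm in time $4^d\cdot n^{\Oh(1)}$ and polynomial space. No-instances are always rejected, and yes-instances are accepted with probability at least $\frac12$.
\end{theorem}

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph, an elimination forest of it of depth $d$, and integers $k,\ell\geq 0$, \PCC can be solved by a randomized algorithm in time $4^d\cdot n^{\Oh(1)}$ and polynomial space. No-instances are always rejected, and yes-instances are accepted with probability at least $\frac12$.
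\end{theorem}

Theorem~\ref{thm:five} follows from Theorem~\ref{thm:main}. Take $k=1$ for \textsc{Long Cycle}, $\ell=n$ for \textsc{Min Cycle Cover}, and both for \textsc{Hamiltonian Cycle}. To look for a path on $\ell\geq 2$ vertices in $G$, add a vertex $r$ adjacent to all others and put it above the roots of the forest, which raises the depth by one. Then look for a cycle on $\ell+1$ vertices. A path in $G$ closes to such a cycle through $r$. Conversely, from such a cycle we obtain the path by deleting $r$, or any one vertex if the cycle avoids $r$.

\paragraph{Our techniques.}
As in Cut\&Count, we want to count a family of $c$ cycles $2^c$ times, so that families with more than $k$ cycles vanish modulo $2^{k+1}$. Two observations make this easy.

The first is that \emph{orienting} the cycles does two jobs at once. It turns ``degree two'' into ``one arc in and one arc out'', a condition suited to inclusion-exclusion, and it supplies the factor $2^c$. In~\cite{npsw} these jobs are done by separate constructions. Degrees are controlled by matchings in a graph with two copies of each vertex and four copies of each edge. The number of matchings representing a family does not depend on $c$, so cuts are added on top, and a symmetry argument then reduces the number of states per vertex from eight to five. With orientations there are four states from the start.

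The second is that inclusion-exclusion can be applied \emph{once, to the whole graph}. This gives an identity that does not mention the forest, and the forest serves only to put brackets into the formula. In~\cite{npsw}, inclusion-exclusion is interleaved with the recursion. One then has to define the partial objects counted by each call, assign edges to leaves, and verify three formulas against these definitions. We never need to say what a recursive call counts.

Each ingredient has a precedent. Combining isolation with counting modulo a power of two follows~\cite{cutcount,npsw}. From~\cite{npsw} we also take the ideas of allowing at most one copy of each edge, and of turning lower bounds on degrees into equalities by fixing the number of edges. Reversal of cycles as a source of factors of two appears in Bj\"orklund's Hamiltonicity algorithm~\cite{bjorklund}. It also appears, together with loops on unused vertices, in the disjoint paths algorithm of Bj\"orklund and Husfeldt~\cite{bh}. Our identity is a relative of Ryser's formula for the permanent~\cite{ryser}, and our evaluation procedure is the standard search along a pseudo-tree~\cite{fq,dm}. Besides~\cite{npsw}, the closest work is that of Kratsch~\cite{kratsch}, who already replaces the matchings in the auxiliary graph, using ordered pairs of so-called consistent matchings instead. Orientations have the advantage of ignoring parity: a cycle splits into two matchings only if its length is even, whereas every cycle has two orientations.

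\paragraph{Organization of the paper.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:isolation} reduces Theorem~\ref{thm:main} to computing one polynomial, Section~\ref{sec:orient} gives a formula for this polynomial, and Section~\ref{sec:count} evaluates the formula. Section~\ref{sec:conc} recalls two questions.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.}
Input graphs are simple and undirected, so their cycles have at least three vertices. A \emph{partial cycle cover} is the edge set $F$ of a possibly empty family of vertex-disjoint cycles, and $\cc(F)$ is the number of these cycles. Such a family visits exactly $|F|$ vertices. The notation $\Os(\cdot)$ suppresses factors polynomial in the size of the graph. We use the convention $0^0=1$.

\paragraph{Treedepth.}
For a vertex $v$ of a rooted forest, $\tail[v]$ consists of $v$ and its ancestors, $\subtree[v]$ consists of $v$ and its descendants, and $\child(v)$ is the set of its children. We put $\tail(v)\coloneqq\tail[v]\setminus\{v\}$.

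\paragraph{Isolation Lemma.}
For a weight function $\omega$ and a subset $F$ of its domain, let $\omega(F)\coloneqq\sum_{e\in F}\omega(e)$.

\begin{lemma}[Mulmuley, Vazirani, and Vazirani~\cite{mvv}]\label{lem:isolation}
Let $\Ff$ be a non-empty family of subsets of a finite set $U$, and let $\omega\colon U\to\{1,\ldots,N\}$ be a uniformly random function. With probability at least $1-|U|/N$, exactly one member of $\Ff$ has minimum weight.
\end{lemma}

\section{The Isolation part}\label{sec:isolation}

Fix a graph $G=(V,E)$ with $n\geq 1$ vertices and $m$ edges, an elimination forest $T$ of $G$ of depth $d$, and the integers $k,\ell$. We may assume that $k,\ell\leq n$. Let $\Rr$ be the family of partial cycle covers of $G$ with exactly $\ell$ edges. We have to decide whether there is a \emph{solution}, that is, some $F\in\Rr$ with $\cc(F)\leq k$. For weights $\omega\colon E\to\{1,\ldots,n^2\}$, define
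\[
 C(z)\coloneqq\sum_{F\in\Rr}2^{\cc(F)}z^{\omega(F)}.
\]

\begin{lemma}\label{lem:count}
Given $\omega$, the polynomial $C(z)$ can be computed deterministically in time $\Os(4^d)$ and polynomial space.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:count}]
Choose $\omega$ uniformly at random, compute $C(z)$, and accept if and only if some coefficient is non-zero modulo $2^{k+1}$.

Modulo $2^{k+1}$, only solutions contribute to $C(z)$. Hence we reject if there is no solution. If there is one, Lemma~\ref{lem:isolation} shows that with probability at least $1-m/n^2\geq\frac12$, some solution $F$ shares its weight with no other solution. The coefficient of $z^{\omega(F)}$ is then congruent to $2^{\cc(F)}\not\equiv 0\pmod{2^{k+1}}$, and we accept.
\end{proof}

The next two sections prove Lemma~\ref{lem:count}.

\section{From cycle covers to orientations}\label{sec:orient}

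Give each vertex $v$ two bits, $a_v$ and $b_v$. One may read $a_v=1$ as ``arcs may leave $v$'' and $b_v=1$ as ``arcs may enter $v$''. Define $P\in\Z[x,y,z]$ by
\begin{equation}\label{eq:P}
 P\coloneqq\sum_{a,b\in\{0,1\}^V}\
 \prod_{v\in V}\Bigl((-1)^{a_v+b_v}(1+a_vb_v\,y)\Bigr)\
 \prod_{uv\in E}\Bigl(1+(a_ub_v+a_vb_u)\,xz^{\omega(uv)}\Bigr).
\end{equation}

\begin{lemma}\label{lem:identity}
The coefficient of $x^\ell y^{n-\ell}$ in $P$ is $C(z)$.
\end{lemma}

\begin{proof}
Expand the products in~\eqref{eq:P}, reading $a_ub_v$ as an arc from $u$ to $v$. Each vertex factor offers either nothing or a loop. Each edge factor offers either nothing or \emph{one} of the two orientations of the edge. So the terms with $x^\ell y^{n-\ell}$ correspond to the digraphs $D$ on $V$ that consist of loops at $n-\ell$ vertices and an orientation of a set $F\subseteq E$ of $\ell$ edges. Summed over $a$ and $b$, the contribution of $D$ to the coefficient is
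\[
 z^{\omega(F)}\prod_{v\in V}
 \Biggl(\,\sum_{a_v\in\{0,1\}}(-1)^{a_v}a_v^{\outdeg(v)}\Biggr)
 \Biggl(\,\sum_{b_v\in\{0,1\}}(-1)^{b_v}b_v^{\indeg(v)}\Biggr),
\]
where $\outdeg(v)$ and $\indeg(v)$ are the out-degree and in-degree of $v$ in $D$, with a loop counting once towards each. Each of the $2n$ sums equals $0$ if the degree in it is zero, and $-1$ otherwise. Thus $D$ contributes $z^{\omega(F)}$ if all its in-degrees and out-degrees are positive, and nothing otherwise.

Since $D$ has exactly $n$ arcs, these degrees are all positive if and only if they all equal $1$, that is, if and only if $D$ is a disjoint union of directed cycles covering $V$. None of these cycles has length two, because no edge is used in both directions. Hence the contributing digraphs are exactly those obtained by taking some $F\in\Rr$, choosing one of the two directions for each of its cycles, and putting loops on the $n-\ell$ vertices that it misses. Each $F\in\Rr$ gives $2^{\cc(F)}$ of them.
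\end{proof}

\section{The Count part}\label{sec:count}

We now use the elimination forest to evaluate~\eqref{eq:P}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
By Lemma~\ref{lem:identity} it is enough to compute $P$. Let $g_v$ be the product of the factor of the vertex $v$ in~\eqref{eq:P} and the factors of the edges that join $v$ to its ancestors. Then $g_v$ depends only on the bits of $\tail[v]$. Since $T$ is an elimination forest, each edge factor occurs in exactly one $g_v$, so $P=\sum_{a,b}\prod_{v\in V}g_v$. Define
\[
 P_v\coloneqq\sum_{a,b\in\{0,1\}^{\subtree[v]}}\ \prod_{u\in\subtree[v]}g_u,
\]
which is a function of the bits of $\tail(v)$. Once the bits of $\tail[v]$ are fixed, the products over the subtrees of different children of $v$ depend on disjoint sets of the remaining bits. Likewise, the products over different trees of $T$ depend on disjoint sets of bits. The distributive law therefore gives
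\begin{equation}\label{eq:rec}
 P_v=\sum_{a_v,b_v\in\{0,1\}}g_v\prod_{u\in\child(v)}P_u
 \qquad\text{and}\qquad
 P=\prod_{r\text{ root of }T}P_r,
\end{equation}
where an empty product is $1$.

Evaluate~\eqref{eq:rec} recursively, keeping in each call only the current bits, a running sum, and a running product. A call at $v$ makes four calls at each child, so $v$ is called $4^{|\tail(v)|}\leq 4^{d-1}$ times. There are thus at most $n4^{d-1}$ calls in total, of which at most $d$ are active at any time. Each call performs $\Oh(n)$ additions and multiplications of polynomials. By~\eqref{eq:P}, these polynomials have degree at most $m$ in $x$, at most $n$ in $y$, and at most $mn^2$ in $z$, and their coefficients have absolute value at most $4^n2^n3^m$. So each takes polynomially many bits to store, and each operation takes polynomial time. The computation therefore runs in time $\Os(4^d)$ and polynomial space.
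\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Further Research}\label{sec:conc}

The whole algorithm is to draw random edge weights, evaluate~\eqref{eq:P} by~\eqref{eq:rec}, and test whether the coefficient of $x^\ell y^{n-\ell}$ is non-zero modulo $2^{k+1}$. Two questions raised in~\cite{npsw} are not settled by our argument.

\paragraph{Faster algorithms.}
Our base $4$ is the number of values of the pair $(a_v,b_v)$. For pathwidth, \textsc{Hamiltonian Cycle} can be solved with base $2+\sqrt2$ in exponential space~\cite{ckn}. Can this base be reached for treedepth in polynomial space? Kratsch~\cite{kratsch} asks this as well.

\paragraph{Derandomization.}
The polynomial $C(z)$ is computed exactly, and randomness serves only to keep solutions from cancelling modulo $2^{k+1}$. Can it be removed while keeping time $2^{\Oh(d)}\cdot n^{\Oh(1)}$ and polynomial space?

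\begin{thebibliography}{99}

\bibitem{bcs}
B.~Bergougnoux, V.~Chekan, and G.~Stamoulis.
A logic-based algorithmic meta-theorem for treedepth: Single exponential FPT time and polynomial space.
In \emph{SODA 2026}. arXiv:2510.19793.

\bibitem{bjorklund}
A.~Bj\"orklund.
Determinant sums for undirected Hamiltonicity.
\emph{SIAM J. Comput.}, 43(1), 2014. arXiv:1008.0541.

\bibitem{bh}
A.~Bj\"orklund and T.~Husfeldt.
Shortest two disjoint paths in polynomial time.
\emph{SIAM J. Comput.}, 48(6), 2019.

\bibitem{ckn}
M.~Cygan, S.~Kratsch, and J.~Nederlof.
Fast Hamiltonicity checking via bases of perfect matchings.
\emph{J. ACM}, 65(3), 2018.

\bibitem{cutcount}
M.~Cygan, J.~Nederlof, Ma.~Pilipczuk, Mi.~Pilipczuk, J.~M.~M. van Rooij, and J.~O. Wojtaszczyk.
Solving connectivity problems parameterized by treewidth in single exponential time.
In \emph{FOCS 2011}; \emph{ACM Trans. Algorithms}, 18(2), 2022.

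\bibitem{dm}
R.~Dechter and R.~Mateescu.
AND/OR search spaces for graphical models.
\emph{Artificial Intelligence}, 171(2--3), 2007.

\bibitem{fq}
E.~C. Freuder and M.~J. Quinn.
Taking advantage of stable sets of variables in constraint satisfaction problems.
In \emph{IJCAI 1985}.

\bibitem{fy}
M.~F\"urer and H.~Yu.
Space saving by dynamic algebraization based on tree-depth.
\emph{Theory Comput. Syst.}, 61(2), 2017.

\bibitem{hk}
F.~Hegerfeld and S.~Kratsch.
Solving connectivity problems parameterized by treedepth in single-exponential time and polynomial space.
In \emph{STACS 2020}. arXiv:2001.05364.

\bibitem{kratsch}
S.~Kratsch.
A faster polynomial-space algorithm for Hamiltonian cycle parameterized by treedepth.
In \emph{ESA 2026}, LIPIcs 388, article 103. arXiv:2603.24492.

\bibitem{mvv}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
Matching is as easy as matrix inversion.
\emph{Combinatorica}, 7(1), 1987.

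\bibitem{npsw}
J.~Nederlof, Mi.~Pilipczuk, C.~M.~F. Swennenhuis, and K.~W\k{e}grzycki.
Hamiltonian cycle parameterized by treedepth in single exponential time and polynomial space.
\emph{SIAM J. Discrete Math.}, 37(3), 2023. arXiv:2002.04368.

\bibitem{pw}
Mi.~Pilipczuk and M.~Wrochna.
On space efficiency of algorithms working on structural decompositions of graphs.
\emph{ACM Trans. Comput. Theory}, 9(4), 2018.

\bibitem{ryser}
H.~J. Ryser.
\emph{Combinatorial Mathematics}.
Carus Mathematical Monographs 14, Mathematical Association of America, 1963.

\end{thebibliography}

\appendix

\section{Problem Definitions}\label{sec:problems}

Paths and cycles do not repeat vertices.

\defproblem{Partial Cycle Cover}{A graph $G$ and integers $k,\ell\geq 0$.}{Decide whether $G$ has at most $k$ vertex-disjoint cycles with exactly $\ell$ vertices in total.}

\defproblem{Long Cycle}{A graph $G$ and an integer $\ell\geq 1$.}{Decide whether $G$ has a cycle with exactly $\ell$ vertices.}

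\defproblem{Long Path}{A graph $G$ and an integer $\ell\geq 1$.}{Decide whether $G$ has a path with exactly $\ell$ vertices.}

\noindent
Setting $\ell=|V(G)|$ in these three problems gives \textsc{Min Cycle Cover}, \textsc{Hamiltonian Cycle}, and \textsc{Hamiltonian Path}, respectively.

\end{document}
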